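# Products in Gysin extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrick and Davydov described the cohomology of an oriented sphere bundle as a module over the cohomology of the base. We describe it as an algebra. For odd-dimensional fibres, an arbitrary base, and any coefficient ring containing 1/2, this algebra depends only on the Euler class and the associative $A_4$-type of the cochains of the base. When these cochains have a minimal model, we give the product in terms of its operations of arity three and four. Over an arbitrary ring the same data determine the product up to a class killed by 2. Examples show that arity four is needed, and that the algebra is determined in general only if 2 is invertible.

## 1 Introduction

Let $S^m\to X\xrightarrow{p}B$ be an oriented spherical fibration with Euler class $c$. Take coefficients in a commutative ring $k$, and put
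$$H=H^*(B),\qquad Q=H/cH,\qquad N=\operatorname{Ann}_H(c).$$
The Gysin sequence is an extension of $H$-modules
$$0\to Q\to H^*(X)\xrightarrow{p_!}N\to 0,$$
where $p_!$ has degree $-m$. Our subject is the cup product on its middle term.

The problem goes back to Hirsch [Hi], Massey [Mas] and Malm [Mal]. In a review quoted in [BD], Massey asked which features of the homotopy type of $B$ this ring depends on. Berrick and Davydov [BD] settled the corresponding question for the module structure, assuming that $k$ is hereditary and $H_*(B;k)$ is projective. They showed that the extension is the image of a Hochschild 3-class $[\theta]$. This class was studied further in [BKS], and Sagave [Sa] defined it without the projectivity hypothesis. As we shall see, it does not determine the ring.

We assume throughout that **$m$ is odd**. For even $m$ and $1/2\in k$ the answer is classical: $c=0$, and $H^*(X)=H[u]/(u^2-P)$ for a characteristic class $P$ [Mas, Mal].

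An *$A_n$-map* of dg-algebras is a family of multilinear maps $F_1,\dots,F_n$ satisfying the identities of an $A_\infty$-morphism in arities at most $n$. An *$A_n$-equivalence* is a zigzag of such maps in which each $F_1$ is a quasi-isomorphism. It involves no commutativity data, such as cup-one products or Steenrod operations.

Our method is to regard $C^*(X)$ as a mapping cone in two ways, once as a right and once as a left $C^*(B)$-module. An equivalence of the cochains of two bases then induces two isomorphisms of Gysin extensions, and we show that their mean is multiplicative.

**Theorem 1.1.** *Let $k$ be any commutative ring, and let $X\to B$ and $\tilde X\to\tilde B$ be oriented $S^m$-fibrations over arbitrary spaces. Suppose that an $A_4$-equivalence between $C^*(B)$ and $C^*(\tilde B)$ matches the Euler classes. Then there are isomorphisms of Gysin extensions $\Phi,\Phi':H^*(X)\to H^*(\tilde X)$ whose difference $g=\Phi'-\Phi$ satisfies $g(v)g(w)=0$ and*
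$$2\big(\Phi(v)\Phi(w)-\Phi(vw)\big)=g(vw)-\Phi(v)g(w)-g(v)\Phi(w).\tag{1}$$
*If 2 is invertible in $k$, then $\frac12(\Phi+\Phi')$ is an isomorphism of $H$-algebras.*

Under the hypotheses of [BD] we can write the product down. Let $\theta$ and $\mu$ be the operations of arity three and four of a minimal model of $C^*(B)$, with the signs fixed in Section 4.

**Theorem 1.2.** *Let 2 be invertible in $k$. Let $k$ be a field, or more generally a hereditary ring with $H_*(B;k)$ projective. The model can be chosen so that $\theta$ is a Harrison cocycle. For every such choice, $p_!$ has a $k$-linear section $\tau$ such that, for $x,y\in N$ and $a\in H$,*
$$\tau(x)\,a=\tau(xa)+\theta(c,x,a),$$
$$(-1)^{|x|}\tau(x)\tau(y)=-\tau\big(\theta(x,c,y)\big)+\tfrac12\big(\mu(c,x,y,c)-(-1)^{|x||y|}\mu(c,y,x,c)\big).$$

The first formula is that of [BD]. The second completes the multiplication table of $H^*(X)=Q\oplus\tau N$. The splitting theorems of [BD] also have multiplicative versions.

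**Corollary 1.3.** *Let 2 be invertible in $k$, and let $C^*(B;k)$ be $A_4$-equivalent to its cohomology. Then $H^*(X)$ is the trivial square-zero extension of $Q$ by the shifted module $N$. This applies in particular when $B$ is a torus.*

One would like to remove the hypothesis on 2, or to use $\theta$ alone. Neither is possible.

**Theorem 1.4.** *Each of the following occurs for circle bundles $X_i\to B_i$ ($i=0,1$) over simply connected finite complexes with only even cells, where an isomorphism of the cohomology rings of the bases matches the Euler classes.*

*(a) Both bases have $\theta=0$, and the rings $H^*(X_i;k)$ are non-isomorphic for every $k\ne0$.*

*(b) Both dg-algebras $C^*(B_i;k)$ are formal for every $k$, and the rings $H^*(X_i;k)$ are non-isomorphic whenever 2 is not invertible in $k$.*

Section 6.3 records the further data that do suffice at the prime 2.

In characteristic zero the ring is computed by a Sullivan model, and Campos, Petersen, Robert-Nicoud and Wierstra [CPRW] showed that a commutative dg-algebra is determined up to quasi-isomorphism by its associative type. That theorem fails in characteristic two [FC, FMM], and Theorem 1.4(b) is a phenomenon of the same kind. With $1/2\in k$, Franz [Fr1, Fr2] computed the cohomology rings of toric varieties and homogeneous spaces, using formality of homotopy Gerstenhaber algebras. He also gave counterexamples at 2 in [Fr1]. Theorem 1.1 treats only spherical fibres, but requires neither formality nor any compatibility with homotopy commutativity. A related uniqueness theorem, for commutative products on quotients of an even ring spectrum by a non-zero-divisor, is due to Strickland [St].

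## 2 Mapping cones and $A_4$-maps

### 2.1 Cone data

Let $A$ be a unital dg-algebra over $k$, with cohomology $H$. Let $z$ be a cocycle of even degree $m+1$, with class $c$. Introduce a symbol $u$ of degree $m$ with $du=z$. The Leibniz rule defines a right dg-module, a left dg-module and a complex:
$$K=A\oplus uA,\qquad K'=A\oplus Au,\qquad L=K\otimes_AK'.$$
Write $M$, $M'$ and $\mathcal E$ for their cohomology. For $\kappa=u\xi_1+\eta_1\in K$ and $\lambda=\xi u+\eta\in K'$, put
$$\langle\lambda,\kappa\rangle=\eta\xi_1-\xi\eta_1\in A,\qquad j(\kappa\otimes\lambda)=\kappa\xi\in K .$$
The map $j$ is a surjective chain map with kernel $K\otimes1$. So on cohomology its kernel is $M\otimes 1$.

Direct calculation gives
$$d\langle\lambda,\kappa\rangle=\langle d\lambda,\kappa\rangle+(-1)^{|\lambda|-m}\langle\lambda,d\kappa\rangle .$$
Hence $\lambda\mapsto\langle\lambda,-\rangle$ and $\kappa\otimes\lambda\mapsto\kappa\langle\lambda,-\rangle$ are isomorphisms of complexes, up to a shift by $m$:
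$$K'\cong\operatorname{Hom}_A(K,A),\qquad L\cong\operatorname{Hom}_A(K,K).\tag{2}$$
Under the second, $-j$ is evaluation at $1\in K$.

The *cone data* of $(A,z)$ consist of the ring $H$, the modules $M$ and $M'$ with their elements $1$, the graded $k$-module $\mathcal E$, and the maps
$$\otimes:M\otimes M'\to\mathcal E,\qquad\langle\,,\rangle:M'\otimes M\to H,\qquad j:\mathcal E\to M .$$
The substitution $u\mapsto u+\zeta$ identifies the cone data of $z+d\zeta$ with those of $z$. Up to isomorphism they therefore depend only on $c$.

### 2.2 Invariance

**Proposition 2.1.** *An $A_4$-equivalence between $A$ and $\tilde A$ that matches $c$ with $\tilde c$ induces an isomorphism of cone data.*

*Proof.* It suffices to treat a single $A_4$-map $F$, with $\tilde z=F_1z$. We use the usual extension of $F$ to twisted complexes [Se, §3], keeping track of arities.

Let $V_0=k$ and $V_1=k\oplus ku$. Let $e$ be the endomorphism of $V_0\oplus V_1$ that sends $u$ to $1\in V_1$ and kills the other two basis vectors. Then $\operatorname{End}_A(A\oplus K)$ is $\operatorname{End}(V_0\oplus V_1)\otimes A$, with differential twisted by $\delta=e\otimes z$.

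Extend $F$ to this algebra by multiplying the matrix factors, and regard it as a map on words of the bar construction. Put
$$F^\delta_1(\varphi)=\sum F(\delta^i,\varphi,\delta^l),\qquad F^\delta_2(\varphi,\psi)=\sum F(\delta^i,\varphi,\delta^h,\psi,\delta^l),$$
where $\delta^i$ stands for $i$ consecutive arguments equal to $\delta$. Since $d\delta=0$ and $\delta\delta=0$, summing the identities for $F$ over these words gives the identities of arity one and two for $F^\delta$.

Let $\varphi$ and $\psi$ be composable maps between the objects $A$ and $K$. A word has zero matrix factor unless each $\delta$ is inserted at an occurrence of the object $K$, with at most one $\delta$ at each occurrence. So the identity of arity one involves words of length at most three. The identity of arity two involves words of length at most four, provided one of its three objects is $A$.

It follows that $F_1^\delta$ is a chain map, and that on cohomology it preserves all compositions except possibly $K\to K\to K$. It is a quasi-isomorphism, because for the finite filtration by matrix entries its associated graded map is $\mathrm{id}\otimes F_1$.

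The elements $1\in K$ and $1\in K'$ have the form $e'\otimes1$, for matrix units $e'$ with $ee'=e'e=0$. Their images $e'\otimes F_1(1)$ are cohomologous to $e'\otimes 1$. By (2), every other part of the cone data is given by a composition in which one of the three objects is $A$. ∎

## 3 Comparison of multiplications

Assume from now on that $H$ is graded commutative, and put $Q=H/cH$ and $N=\operatorname{Ann}_H(c)$.

**Definition 3.1.** A *Gysin algebra* for $(A,z)$ consists of

- a dg-algebra map $A\to G$, where $R=H^*(G)$ is graded commutative;
- an element $u\in G^m$ with $du=z$;
- an exact sequence $0\to Q\to R\xrightarrow{p_!}N\to0$ whose first map is induced by $A\to G$.

Writing $\bar v\in Q$ for the class of $(-1)^{|v|-1}p_!v$, we require the following.

**(G1)** For cocycles of $K$ and $K'$ respectively, $p_![u\xi+\eta]=[\xi]$ and $p_![\xi u+\eta]=(-1)^{|\xi|}[\xi]$.

**(G2)** For some $\beta\in Q$ we have $\overline{vw}=v\bar w+(-1)^{|v||w|}w\bar v\pm\beta\bar v\bar w$ for all homogeneous $v,w\in R$.

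For example, if $A$ is graded commutative then $A\otimes\Lambda(u)$ is a Gysin algebra with $\beta=0$. Here (G2) holds because $\partial/\partial u$ is a derivation.

**Theorem 3.2.** *Let $G$ and $\tilde G$ be Gysin algebras for $(A,z)$ and $(\tilde A,\tilde z)$. Suppose that an $A_4$-equivalence matches $c$ with $\tilde c$. Then the conclusions of Theorem 1.1 hold for $R$ and $\tilde R$.*

*Proof.* Identify the two sets of cone data by Proposition 2.1.

*The two isomorphisms.* Multiplication in $G$ induces a map $\pi:\mathcal E\to R$. Put $\rho(\kappa)=\pi(\kappa\otimes1)$ and $\rho'(\lambda)=\pi(1\otimes\lambda)$, so that
$$\pi(\kappa\otimes\lambda)=\rho(\kappa)\rho'(\lambda).$$
By (G1) and the five lemma, $\rho:M\to R$ and $\rho':M'\to R$ are isomorphisms. Moreover
$$p_!\rho(\kappa)=\langle1,\kappa\rangle,\qquad p_!\rho'(\lambda)=(-1)^{|\lambda|}\langle\lambda,1\rangle .$$
Define $\tilde\pi,\tilde\rho,\tilde\rho'$ in the same way, and set $\Phi=\tilde\rho\rho^{-1}$ and $\Phi'=\tilde\rho'\rho'^{-1}$. Both maps are $H$-linear, restrict to the identity on $Q$, and commute with $p_!$. So $g=\Phi'-\Phi$ is $H$-linear with values in $Q$.

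*The defect.* The map $\tilde\pi-\Phi\pi$ vanishes on $M\otimes1=\ker j$. It therefore equals $f\rho j$, for a linear map $f$ defined on the image of $\rho j$.

Let $v=\rho(\kappa)$ and $w=\rho'(\lambda)$. By (G1) we have $\rho j(\kappa\otimes\lambda)=v\bar w$. Hence
$$\Phi(v)\Phi'(w)-\Phi(vw)=f(v\bar w).\tag{3}$$
Taking $v=1$ gives $g(w)=f(\bar w)$. For $a\in Q$, (G2) gives $\overline{aw}=a\bar w$, and so
$$f(a\bar w)=g(aw)=a\,g(w).\tag{4}$$

*Products with $g$.* In the notation of Section 2.1, the identity $\lambda\xi_1-\xi\kappa=\langle\lambda,\kappa\rangle$ holds in any Gysin algebra. Passing to cohomology in $G$ and in $\tilde G$ gives
$$w\,p_!(v)-\bar w\,v=\langle\lambda,\kappa\rangle,\qquad\Phi'(w)\,p_!(v)-\bar w\,\Phi(v)=\langle\lambda,\kappa\rangle .$$
Apply $\Phi$ to the first equation and subtract it from the second. We obtain $g(w)\bar v=0$ for all $v$ and $w$. Now (4), with $a=g(v)$ and with $a=\beta\bar v$, yields
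$$g(v)g(w)=f\big(g(v)\bar w\big)=0,\qquad f(\beta\bar v\bar w)=\beta\bar v\,g(w)=0 .$$

*Symmetrization.* Add to (3) the same equation with $v$ and $w$ interchanged, multiplied by $(-1)^{|v||w|}$. By graded commutativity and (G2),
$$\Phi(v)\Phi'(w)+\Phi'(v)\Phi(w)-2\Phi(vw)=f(\overline{vw})=g(vw).$$
This is (1).

If $1/2\in k$, then (1) and $g(v)g(w)=0$ show that $\Phi+\frac12g$ is multiplicative. It is a map of extensions, so it is bijective. ∎

## 4 Tertiary multiplication

In this section we assume that the surjections $\ker d\to H$ and $d:A\to\operatorname{im}d$ have $k$-linear sections. Let $s$ be a section of the first. The symbol $\equiv$ denotes congruence modulo coboundaries.

### 4.1 The operations

Following [Ka, BD], choose a bilinear map $q$ with $dq(a,b)=s(a)s(b)-s(ab)$. Let $\theta(a,b,e)$ be the class of the cocycle
$$\Theta(a,b,e)=(-1)^{|a|}s(a)q(b,e)-q(ab,e)+q(a,be)-q(a,b)s(e).$$
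Choose a trilinear map $t$ with $dt=\Theta-s\theta$, and put
$$\begin{aligned}\Xi(a,b,e,f)={}&(-1)^{|a|+|b|}q(a,b)q(e,f)-(-1)^{|a|}q(a,\theta(b,e,f))-q(\theta(a,b,e),f)\\&-s(a)t(b,e,f)+t(ab,e,f)-t(a,be,f)+t(a,b,ef)-t(a,b,e)s(f).\end{aligned}$$
By [BD, §2.2], $\theta$ is a Hochschild cocycle, and the Hochschild-type coboundary of $\Theta$ is $(-1)^{|a|+|b|}d(q(a,b)q(e,f))$. These two facts show that $\Xi$ is a cocycle. Let $\mu$ be its class. Up to sign, $\theta$ and $\mu$ are Kadeishvili's $m_3$ and $m_4$.

The identities below are multilinear, and we write them for arguments of even degree. In other degrees each term carries its Koszul sign, with $q,\theta,u,\sigma,\sigma'$ and $\smile_1$ counted as odd.

We call $\theta$ a *Harrison cocycle* if
$$\theta(a,b,e)-\theta(b,a,e)+\theta(b,e,a)=0.\tag{5}$$

### 4.2 The product formula

Let $G$ be a Gysin algebra for $z=s(c)$. For $a\in H$, define the cochains
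$$\sigma(a)=us(a)-q(c,a),\qquad\sigma'(a)=(-1)^{|a|}s(a)u-q(a,c),$$
$$\Pi(a)=us(a)u-uq(a,c)-q(c,a)u+t(c,a,c).$$
The last is again written for even $a$. On $N$, both $\sigma$ and $\sigma'$ take values in cocycles, and by (G1) they induce sections of $p_!$.

**Lemma 4.1.** *Let $k$ be arbitrary, $x,y\in N$ and $a\in H$. In $R$ we have*
$$\sigma(x)a=\sigma(xa)+\theta(c,x,a),\qquad a\sigma'(x)=\sigma'(ax)-\theta(a,x,c),\tag{6}$$
$$\sigma'(x)y-x\sigma(y)=\theta(x,c,y).\tag{7}$$
*In $G$ we have*
$$d\Pi(a)=\sigma'(ca)-\sigma(ca)-s\theta(c,a,c),\tag{8}$$
$$\sigma(x)\sigma'(y)\equiv\Pi(xy)-\sigma'\theta(c,x,y)-\sigma\theta(x,y,c)+\Xi(c,x,y,c).\tag{9}$$

*Proof.* The equations (6) follow from $u\,dq(x,a)\equiv zq(x,a)$ and $dq(a,x)\,u\equiv q(a,x)z$. The left side of (7) is represented by $s(x)q(c,y)-q(x,c)s(y)=\Theta(x,c,y)$.

For (8), the differential of the first three terms of $\Pi(a)$ is
$$s(ca)u-us(ac)-zq(a,c)+q(c,a)z=\sigma'(ca)-\sigma(ca)-\Theta(c,a,c).$$

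For (9), expand the product and substitute $s(x)s(y)=s(xy)+dq(x,y)$. Differentiating $uq(x,y)u$ shows that $u\,dq(x,y)\,u\equiv zq(x,y)u+uq(x,y)z$. Therefore
$$\sigma(x)\sigma'(y)\equiv\Pi(xy)-t(c,xy,c)+\Theta(c,x,y)u-u\Theta(x,y,c)+q(c,x)q(y,c).$$
Since $dt\,u\equiv-tz$ and $u\,dt\equiv zt$, we also have
$$\begin{aligned}\Theta(c,x,y)u&\equiv-\sigma'\theta(c,x,y)-q(\theta(c,x,y),c)-t(c,x,y)z,\\ -u\Theta(x,y,c)&\equiv-\sigma\theta(x,y,c)-q(c,\theta(x,y,c))-zt(x,y,c).\end{aligned}$$
As $cx=yc=0$, the terms involving none of $\Pi,\sigma,\sigma'$ add up to $\Xi(c,x,y,c)$. ∎

**Theorem 4.2.** *If $1/2\in k$ and $\theta$ is a Harrison cocycle, then $\tau=\frac12(\sigma+\sigma')$ satisfies the formulas of Theorem 1.2.*

*Proof.* Adding (5) to the same identity with $a$ and $e$ interchanged gives $\theta(a,b,e)=-\theta(e,b,a)$. Applying (5) to $(c,c,a)$ gives $\theta(c,a,c)=0$. Applying it to $(x,c,y)$, and then reversing arguments, gives
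$$\theta(x,c,y)=\theta(c,x,y)-\theta(c,y,x)=\theta(x,y,c)-\theta(y,x,c).\tag{10}$$
The cocycle identity for $\theta$ at $(c,x,c,y)$ shows that $\theta(x,c,y)\in N$.

By (6) and the reversal identity, both $\sigma$ and $\sigma'$ satisfy the first formula of Theorem 1.2. Hence so does $\tau$, and the map $D=\sigma'-\sigma:N\to Q$ is $H$-linear.

We claim that $D(x)D(y)=0$. By (6), (7) and (10),
$$D(x)y=\theta(x,c,y)+\theta(c,y,x)-\theta(c,x,y)=0 .$$
By (8), $D$ vanishes on $N\cap cH$. Lift $D(y)$ to $b\in H$. Since $D(y)x=0$ in $Q$, we have $xb\in N\cap cH$. So $D(x)D(y)=D(xb)=0$, as claimed.

Now subtract from (9) the same congruence with $x$ and $y$ interchanged. The terms in $\Pi$ cancel, and (10) gives
$$\sigma(x)\sigma'(y)-\sigma(y)\sigma'(x)=-2\tau\theta(x,c,y)+\mu(c,x,y,c)-\mu(c,y,x,c).$$
Substitute $\sigma=\tau-\frac12D$ and $\sigma'=\tau+\frac12D$. The classes $\tau(x),\tau(y),D(x),D(y)$ have odd degree, so they anticommute. The left side becomes $2\tau(x)\tau(y)-\frac12D(x)D(y)=2\tau(x)\tau(y)$. ∎

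## 5 Sphere bundles

**Proposition 5.1.** *Let $X\to B$ be an oriented $S^m$-fibration, and let $z$ be any cocycle representing $c$. Then $C^*(X)$ is a Gysin algebra for $(C^*(B),z)$.*

*Proof.* Let $E$ be the mapping cylinder of $p$, and let $U\in C^{m+1}(E,X)$ be a Thom cocycle. Write $U=z-d\hat u$ with $\hat u\in C^m(E)$, and put $u=\hat u|_X$.

The Gysin sequence is the exact sequence of the pair $(E,X)$. We fix the sign of $p_!$ so that the connecting map sends $v$ to $-[U]\,p_!(v)$. For cocycles of $K$ and $K'$ respectively,
$$d(\hat u\xi+\eta)=-U\xi,\qquad d(\xi\hat u+\eta)=-(-1)^{|\xi|}\xi U .$$
This proves (G1).

For (G2), let $p_1,p_2:X\times_BX\to X$ be the projections. The fibration $p_2$ is the pull-back of $p$ along $p$, and the diagonal is a section of it. So there is an integral class $\nu$ of degree $m$ which vanishes on the diagonal and satisfies $p_{2!}\nu=1$. Through $p_2^*$, the cohomology of $X\times_BX$ is a free $H^*(X)$-module on $1$ and $\nu$.

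Naturality gives $p_{2!}p_1^*=p^*p_!$. Together with restriction to the diagonal, this shows that
$$p_1^*v=v+\bar v\nu .$$
Likewise $\nu^2=\beta\nu$ for some $\beta\in H^m(X;\mathbb Z)$, and $2\beta=0$ because $m$ is odd. Since $H^0(B;\mathbb Z)$ is torsion-free, $p_!\beta=0$. So $\beta$ comes from $B$. Comparing coefficients of $\nu$ in $p_1^*(vw)=p_1^*v\cdot p_1^*w$ gives (G2). ∎

Theorem 1.1 now follows from Theorem 3.2.

For Theorem 1.2 we use Steenrod's cup-one product, with signs chosen so that
$$d(\xi\smile_1\eta)+d\xi\smile_1\eta+(-1)^{|\xi|}\xi\smile_1d\eta=\xi\eta-(-1)^{|\xi||\eta|}\eta\xi .$$
It satisfies Hirsch's formula (see [Fr2])
$$(\xi\eta)\smile_1\zeta=(-1)^{|\xi|}\xi(\eta\smile_1\zeta)+(-1)^{|\eta||\zeta|}(\xi\smile_1\zeta)\eta .$$
The cup-two product is, up to sign, a null-homotopy of the operation $\xi\smile_1\eta+(-1)^{|\xi||\eta|}\eta\smile_1\xi$.

**Lemma 5.2.** *Let $A=C^*(B)$ have sections as in Section 4, and let $1/2\in k$. Then $q$ can be chosen so that $\theta$ is a Harrison cocycle.*

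*Proof.* Put $q^-(a,b)=q(a,b)-q(b,a)$. Let $\gamma(a,b)$ be the class of the cocycle $q^-(a,b)-s(a)\smile_1s(b)$. The cup-two product shows that $\gamma(a,b)=-\gamma(b,a)$. Replacing $q$ by $q-\frac12s\gamma$, we may therefore assume that $q^-(a,b)\equiv s(a)\smile_1s(b)$.

By Hirsch's formula,
$$\begin{aligned}&\Theta(e,a,b)-\Theta(a,e,b)+\Theta(a,b,e)\\&\quad=s(e)q(a,b)-q(a,b)s(e)+s(a)q^-(b,e)+q^-(a,e)s(b)-q^-(ab,e)\\&\quad\equiv s(e)q(a,b)-q(a,b)s(e)+dq(a,b)\smile_1s(e)\\&\quad=-d\big(q(a,b)\smile_1s(e)\big).\end{aligned}$$
This proves (5). ∎

Under the hypotheses of Theorem 1.2 the sections exist [BD, §2.2]. That theorem thus follows from Lemma 5.2, Proposition 5.1 and Theorem 4.2.

## 6 Applications and limitations

### 6.1 Formal bases

Suppose that $1/2\in k$ and that $C^*(B)$ is $A_4$-equivalent to a commutative dg-algebra $A$. Theorem 3.2 gives an isomorphism of algebras
$$H^*(X)\cong H^*(A\otimes\Lambda(u)),\qquad du=z .$$
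For $A=H$ the right side is $Q\oplus uN$, with $(uN)^2=0$.

A torus is formal over every $k$. Indeed, the normalized cochains of the simplicial circle $\Delta^1/\partial\Delta^1$ have zero differential, and the dual of the shuffle map is a multiplicative quasi-isomorphism. This proves Corollary 1.3.

### 6.2 Proof of Theorem 1.4

Let $P=\mathbb{CP}^2\vee W$, where
$$W=S^4\vee S^4\ \text{ in case (a)},\qquad W=(S^4\times S^4)\vee S^6\vee S^6\vee S^8\ \text{ in case (b)}.$$
Let $\epsilon\in\pi_2(P)$ be the bottom cell, and let $a,b\in\pi_4(P)$ be the two 4-spheres of $W$. In case (b), let $v_1,v_2\in\pi_6(P)$ and $v_3\in\pi_8(P)$ be the remaining wedge summands.

Brackets denote Samelson products in $\pi_*(\Omega P)$. These are Whitehead products up to sign, and their Hurewicz images in $H_*(\Omega P)$ are graded commutators [Sam]. In $\pi_9(P)$, put
$$\omega=[[\epsilon,a],[\epsilon,b]],\qquad\alpha=\begin{cases}0&\text{in case (a)},\\ [v_1,b]+[v_2,a]+2[v_3,\epsilon]&\text{in case (b)}.\end{cases}$$
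For $i=0,1$, let $B_i=P\cup e^{10}$, with attaching map $\alpha+i\omega$. Let $X_i\to B_i$ be the circle bundle whose Euler class generates $H^2(B_i;\mathbb Z)$.

*The bases in case (a).* For degree reasons, the only nonzero products in positive degrees are multiples of $c^2$. So the two cohomology rings agree. Also $\theta=0$, since it has odd degree.

*The bases in case (b).* We use the Adams–Hilton model [AH] of $C_*(\Omega B_i;\mathbb Z)$. It is a free dg-algebra with one generator for each cell of positive dimension. The differential of a generator may be taken to be any cycle representing the Hurewicz image of the adjoint of the attaching map.

For $P$, the generators are the cycles $\epsilon,a,b,v_1,v_2,v_3$, together with two generators whose differentials are $\epsilon^2$ and $ab+ba$. All have odd degree. Modulo $\epsilon^2$ and $ab+ba$,
$$\begin{aligned}[[\epsilon,a],[\epsilon,b]]&=\epsilon a\epsilon b+a\epsilon b\epsilon-\epsilon b\epsilon a-b\epsilon a\epsilon+2\epsilon ab\epsilon\\&=[\epsilon a\epsilon,b]+[\epsilon b\epsilon,a]+2[\epsilon ab-b\epsilon a,\epsilon].\end{aligned}$$
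Hence the change of generators
$$v_1\mapsto v_1+\epsilon a\epsilon,\qquad v_2\mapsto v_2+\epsilon b\epsilon,\qquad v_3\mapsto v_3+\epsilon ab-b\epsilon a$$
identifies the model of $B_0$ with that of $B_1$.

The differential of the model of $B_0$ is purely quadratic. So this model is the cobar construction of a coalgebra $C$ with zero differential. By Adams' theorem [Ad] and the bar–cobar adjunction, each $C_*(B_i;\mathbb Z)$ is joined to $C$ by quasi-isomorphisms of $\mathbb Z$-free dg-coalgebras.

Applying $\operatorname{Hom}(-,k)$ shows that both $C^*(B_i;k)$ are equivalent to $\operatorname{Hom}(C,k)$, and so are formal. The Euler classes correspond once the orientations are chosen suitably.

*The total spaces.* In both cases, the part of the bundle over $P$ is $Y=S^5\cup(S^1\times W)$. Let $S^3\subset S^5$ be the part over $\mathbb{CP}^1$. Collapsing $S^3\cup(1\times W)$ maps $Y$ to $(S^5/S^3)\vee\Sigma W$.

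Map the first summand to a 5-sphere with degree one. Map the second to $S^5\vee S^5$ by the sum of the suspensions of the two projections $W\to S^4$. The result is a map
$$\chi:Y\to S^5\vee S^5\vee S^5$$
that induces an isomorphism on $H^5$.

Identify $\pi_n(Y)$ with $\pi_n(P)$ for $n\ge3$. The class $[\epsilon,a]$ comes from the part of $Y$ over $S^2\vee S^4$, whose fifth homology group is $\mathbb Z$. Attaching a 6-cell along this class, and then a 7-cell, gives the bundle $S^3\times S^4$ over $S^2\times S^4$. Since $H_5(S^3\times S^4)=0$, the class has degree $\pm1$ on $S^1\times S^4$. The same holds for $[\epsilon,b]$.

Therefore $\chi_*\omega$ is, up to sign, the Whitehead product of the last two spheres. On the other hand $\chi_*\alpha=0$. For $[v_1,b]$ and $[v_2,a]$ come from $1\times W$, while $[v_3,\epsilon]$ comes from the part over $S^2\vee S^8$, and $\chi$ is null-homotopic on both.

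Now $X_i=Y_i\cup e^{11}$, where $Y_i=Y\cup e^{10}$ has attaching map $\alpha+i\omega$. Restriction from $X_i$ to $Y_i$ is bijective on $H^5$ and injective on $H^{10}$.

For $i=0$, the map $\chi$ extends over $Y_0$. So all products of two classes of degree 5 vanish.

For $i=1$, it extends to a map $Y_1\to S^5\vee(S^5\times S^5)$ of degree $\pm1$ on the 10-cell. So one such product is, up to sign, the class of the cochain dual to $e^{10}$.

The cellular boundary of $e^{10}$ is the Hurewicz image of $\alpha+\omega$ in $H_9(Y)$. The classes $\omega$, $[v_1,b]$ and $[v_2,a]$ are Whitehead products in $Y$, so they contribute nothing. The boundary is thus zero in case (a), and divisible by 2 in case (b). The product is consequently nonzero whenever $k\ne0$ in case (a), and whenever $k/2k\ne0$ in case (b). ∎

In case (a), the maps $s,q,t$ give $A_3$-equivalences between the cochains and the common cohomology ring. So $A_4$ cannot be replaced by $A_3$ in Theorem 1.1. Case (b) shows that the last assertion of that theorem holds for a given $k$ if and only if 2 is invertible in $k$.

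### 6.3 Further remarks

**The prime 2.** By Theorem 1.4(b), a formula valid over $\mathbb Z$ must use more than the associative structure of the base. Cup-one products supply what is missing, as in the work of Hirsch and Malm [Hi, Mal]. We include the argument to complete the picture.

Let $\kappa=u\xi+\eta$ and $\kappa_1=u\xi_1+\eta_1$ be cocycles of $K$. In $C^*(X)$ we have $\kappa u\equiv(-1)^{|\kappa|}(u\kappa+\kappa\smile_1z)$. So Hirsch's formula gives
$$\kappa\kappa_1\equiv(-1)^{|\kappa|}\big(o\,\xi+u\eta-u(\xi\smile_1z)+\eta\smile_1z\big)\xi_1+\kappa\eta_1,\qquad o=u^2+u\smile_1z .$$

Here $do=-z\smile_1z$. Since $K\to C^*(X)$ is a quasi-isomorphism, we may replace $o$, modulo coboundaries, by an element of $K$ with this differential. The bracket then has differential $\kappa z$ in $K$, so the right side is a cocycle of $K$. This determines the ring for every $k$, and the fibration enters only through $z$ and $o$.

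Differentiating $u\smile_1u$ and $u\smile_2z$ gives $2o\equiv\pm z\smile_2z$, with a universal sign. So for two fibrations over $B$ with the same Euler class, the elements $o$ differ by a class $\gamma\in M$ with $2\gamma=0$. Their products differ by $\pm\gamma\,p_!(v)\,p_!(w)$.

Suppose that $H$ has no 2-torsion. Then $p_!\gamma=0$, so $\gamma$ is the class of some $a\in H$ with $2a\in cH$. For $x\in N$ we get $2ax=0$, and hence $ax=0$. In this case the algebra $H^*(X)$ depends only on the space $B$ and the class $c$.

**Higher products of $X$.** Theorem 1.1 does not extend to triple Massey products of the total space. Over $\mathbb F_3$, the circle bundles over $S^2$ with Euler numbers 0 and 3 have the same Euler class. The first total space, $S^2\times S^1$, is formal. In the second, the lens space $L(3,1)$, a generator $v$ of $H^1$ has $\langle v,v,v\rangle$ equal, up to sign, to its nonzero Bockstein [Kr].
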